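\documentclass[11pt,fleqn]{article}
\usepackage[a4paper,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Non-perturbative screening of a universal $SU(N)_{w}$ color\\ and its phenomenology in galaxies.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we bound the force that an unbroken $SU(N)_{w}$ color can exert between macroscopic bodies. For the Hamiltonian lattice theory we prove two theorems with explicit constants, valid for every $N\geq2$, every coupling, every volume and static sources in arbitrary representations. First, the color electric energy near any point is at most a source independent constant plus a term that falls exponentially with the distance to the sources. Second, the free energy of separated bodies is additive up to a surface term, even when they are not color neutral. It follows that two conjugate sources with Casimir $C$ interact like two minimal sources of the same $N$-ality, up to an energy of order $\ln^{2}C$ that does not grow with their separation. We apply this to the proposal that a color confined on galactic scales replaces dark matter. For $N=2$, with the field in equilibrium and resolved down to one micrometer, its contribution to the squared rotation velocity of a Sun-like star is at least eighteen orders of magnitude too small. It also cannot supply the mass of a halo.
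\end{abstract}

\section{Introduction.}

The standard model (SM) offers no explanation for the rotation velocities of galaxies, which are usually attributed to dark matter (DM). Gauge fields with a macroscopic confining radius go back to Okun \cite{Okun}, and Dhargyal \cite{Dh} proposed that such a field, an $SU(N)_{w}$ color carried by all SM fermions and confined at a galactic radius $R$, could replace DM. The main result of \cite{Dh} is the rotation law $mv^{2}/r=K(r/R)^{\beta}$, with three free parameters, obtained by adding up a constant force from each constituent of the galaxy. It is also argued there, by analogy with the proton, that the field may carry most of the galactic mass. A related analogy within gravity is disputed \cite{Deur,BHL}. The Yang-Mills (YM) model of \cite{BS} uses a polarizable dark medium and a cubic term in the action, and is a different mechanism.

To decide the proposal one must know the force on a body with some $10^{57}$ color charges, including the regime where the coupling is strong. Screening of color by gluons is an old idea. It was found in classical YM theory by Mandula \cite{Mandula} and by Sikivie and Weiss \cite{SW}. The closest recent work is that of Aharony et al.\ \cite{ACKMR}, who show semiclassically that Wilson lines in large representations are screened in weakly coupled conformal theories. Abelian forces screened by light scalars are studied in \cite{NW,CST}. In confining theories the asymptotic string tension is expected to depend only on $N$-ality, on the basis of energy arguments, strong coupling expansions and simulations \cite{Greensite}, and Seiler \cite{Seiler} proved that the potential of a given pair rises at most linearly. We know of no earlier bound that holds at all couplings and controls arbitrarily many sources of arbitrarily large charge.

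In this work we prove such a bound. It replaces the fitted law of \cite{Dh} by an inequality derived from the gauge Hamiltonian, and the outcome is negative for the DM proposal. The tools we borrow are the spin network decomposition \cite{Baez,Donnelly}, the Parthasarathy-Ranga Rao-Varadarajan (PRV) theorem \cite{Kumar,Mathieu} and the hole filling iteration of elliptic regularity theory \cite{Widman}.

\section{Model details.}

If the coupling becomes strong at the length $R$, then at a much shorter length $a$ one loop running gives
\be
g^{2}(a)=\frac{24\pi^{2}}{11N\ln(R/a)} .
\label{run}
\ee
For $N=2$ and $R=10$ kpc this is $0.18$ at $a=10^{-6}$ m and $0.15$ at $a=10^{-10}$ m. We use (\ref{run}) only to choose numbers at the end.

The sum of pair forces used in \cite{Dh} already has a difficulty. The potential $\sum_{i}k|\mathbf{x}-\mathbf{x}_{i}|$ is convex, so its radial derivative cannot decrease along a ray. Hence $\beta\geq0$ for every mass distribution, while a flat curve needs $\beta=-1$. But color forces do not add in pairs, so this leaves open what the gauge theory itself does. We now turn to that question.

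\paragraph{The Hamiltonian.}
Let $\Gamma$ be a periodic three dimensional cubic lattice of even side at least 4, and set $\hbar=c=k_{B}=a=1$, where $a$ is the spacing. Each site $x$ carries a static source in an irreducible representation $V_{x}$ of $SU(N)$, possibly trivial, with Casimir $C_{x}$. The $N$-alities (numbers of boxes modulo $N$) add up to zero, as Gauss' law requires. On the space $\HH$ of states obeying Gauss' law we take the Kogut-Susskind Hamiltonian \cite{KS}
\be
H=\kappa\sum_{l}E_{l}^{2}+\sum_{p}W_{p},\qquad \kappa=\frac{g^{2}}{2},\qquad
0\leq W_{p}=\frac{2}{g^{2}}\,(N-\mathrm{Re}\,\mathrm{tr}\,U_{p})\leq\frac{4N}{g^{2}} .
\ee
We fix a temperature $0\leq T\leq\kappa/10$, write $F=-T\ln\Tr e^{-H/T}$, and denote Gibbs averages by $\av{\cdot}$. At $T=0$, free energies mean lowest energies and the average is taken in any ground state.

By the Peter-Weyl theorem \cite{Baez},
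\be
\HH=\bigoplus_{j}\ \bigotimes_{x}\Inv_{x}(j).
\label{spin}
\ee
Here $j$ assigns an irreducible representation $j_{l}$ to each oriented link. The space $\Inv_{x}(j)$ consists of the singlets in the product of $V_{x}$, the incoming $j_{l}$ and the duals of the outgoing $j_{l}$. The operator $E_{l}^{2}$ acts as the Casimir $C(j_{l})$.

For a set $X$ of sites, let $\partial X$ be the set of links with exactly one end in $X$. Let $J_{X}$ be the sum of $E_{l}^{2}$ over links with both ends in $X$, and $J_{\partial X}$ the sum over $\partial X$. For labels $b$ on $\partial X$, put $J(b)=\sum_{l\in\partial X}C(b_{l})$, and define $\HH_{X}(b)$ as in (\ref{spin}) using only the sites and links inside $X$. Let $H_{X}$ be the sum of the terms of $H$ that lie entirely inside $X$. We define
\be
A=91N,\qquad B=18N^{2}+\frac{96N}{g^{4}},\qquad \xi=200N,
\ee
\be
f(X)=-T\ln\sum_{b}e^{-\kappa AJ(b)/T}\,\Tr_{\HH_{X}(b)}e^{-H_{X}/T}.
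\label{fX}
\ee
The number $f(X)$ depends only on the shape of $X$ and the sources inside it. It does not depend on where $X$ is or on what lies outside.

Divide $\Gamma$ into \emph{blocks} of $2\times2\times2$ sites. A \emph{wall} is any nonempty connected union $S$ of blocks, and $|S|$ is its number of sites. Let $d(x,S)$ be the least number of steps between face-adjacent blocks that leads from the block of $x$ to $S$, and set
\be
D(S)=\sum_{x\in\Gamma}(B+AC_{x})\,e^{-d(x,S)/\xi}.
\label{D}
\ee

\begin{theorem}[Screening]
For every $N\geq2$, every $g>0$, all sources and every wall $S$,
\be
\av{J_{S}+J_{\partial S}}\leq(2+1/A)\,D(S).
\ee
\end{theorem}

\begin{theorem}[Additivity]
If, in addition, $\Gamma\setminus S$ is partitioned into sets $X_{1},\dots,X_{m}$ with no link joining two of them, then
\be
\Big|F-\sum_{i=1}^{m}f(X_{i})\Big|\leq\xi\kappa\,D(S).
\ee
\end{theorem}

A source farther than $\xi\ln C_{x}$ blocks from the wall contributes at most $A$ to $D(S)$, however large its charge. This is a non-Abelian effect. In the $U(1)$ theory, Gauss' law and the Cauchy-Schwarz inequality force $\sum E_{l}^{2}\geq q^{2}/6\ell^{2}$ on the links leaving a cube of side $\ell$ that encloses a charge $q$, so Theorem 1 fails for every choice of constants. The theorems neither assume nor imply a mass gap, because the term $B$ leaves room for the Coulomb field of a small charge.

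The idea of the proof is that a single plaquette can absorb any color flux of zero $N$-ality, at a cost comparable to the energy of that flux. The energy inside a region is then controlled by the energy on its boundary, and this forces exponential decay.

\paragraph{Absorbing flux.}
A weight is a vector $\lambda\in\mathbb{Z}^{N}$ modulo $(1,\dots,1)$. Its $N$-ality is $\sum_{i}\lambda_{i}$ modulo $N$, and its \emph{width} is $\omega(\lambda)=\max_{i}\lambda_{i}-\min_{i}\lambda_{i}$. The width obeys the triangle inequality. Let $V(\lambda)$ be the irreducible representation whose highest weight is $\lambda$ sorted in decreasing order. Its dual is $V(-\lambda)$ and its Casimir is
\be
C(\lambda)=\frac{1}{2N}\sum_{i<j}h(|\lambda_{i}-\lambda_{j}|),\qquad h(t)=t^{2}+Nt .
\label{cas}
\ee
The PRV theorem \cite{Kumar,Mathieu} states that $V(\lambda+\mu)$ occurs in $V(\lambda)\otimes V(\mu)$ for all weights $\lambda,\mu$, sorted or not.

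\begin{lemma}
(a) With $\omega=\omega(\lambda)$, we have $h(\omega)/4\leq C(\lambda)\leq Nh(\omega)/8$.\\
(b) $\dim V(\lambda)\leq e^{2C(\lambda)}$, and the sum of $e^{-C}$ over all irreducible representations is at most $e^{2}$.\\
(c) If some weights add up to zero, the product of their representations contains a singlet.\\
(d) If $\mu$ has zero $N$-ality, then $\mu=\lambda-\lambda'$, where $\lambda'$ is a permutation of $\lambda$ and $\omega(\lambda)\leq\omega(\mu)$.
\end{lemma}

\begin{proof}
(a) In the sum (\ref{cas}), a largest and a smallest entry give $h(\omega)$. Each other entry, paired with these two, gives $h(t)+h(\omega-t)\geq h(\omega)/2$. The sum is therefore at least $Nh(\omega)/2$. It is also convex on $[0,\omega]^{N}$, so it is largest at a corner, where it equals $k(N-k)h(\omega)\leq N^{2}h(\omega)/4$.

(b) For sorted $\lambda$, Weyl's formula gives
\[
\dim V(\lambda)=\prod_{i<j}\Big(1+\frac{\lambda_{i}-\lambda_{j}}{j-i}\Big)\leq\exp\sum_{i<j}(\lambda_{i}-\lambda_{j})\leq e^{2C(\lambda)}.
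\]
Also $C\geq\frac12\sum_{i<j}(\lambda_{i}-\lambda_{j})\geq(N-1)\omega/2$, and $\omega$ is the sum of the $N-1$ Dynkin labels. Hence $\sum e^{-C}\leq(1-e^{-(N-1)/2})^{-(N-1)}\leq e^{2}$, using $-\ln(1-e^{-t})\leq1/t$.

(c) Apply the PRV theorem repeatedly.

(d) Represent $\mu$ by integers with zero sum and add them up one at a time. If the running sum is positive, take a negative entry next, and otherwise take a non-negative one. Such an entry exists because the total is zero. All running sums then lie in $[\min\mu_{i},\max\mu_{i}]$. Let $\lambda'_{i}$ and $\lambda_{i}$ be the running sums just before and just after $\mu_{i}$ is added. The sum starts and ends at zero, so $\lambda'$ is a permutation of $\lambda$.
\end{proof}

\begin{lemma}
Let $S$ be a wall. Let $b$ be labels on $\partial S$, oriented inward, whose $N$-alities cancel those of the sources in $S$. Then $J_{S}$ has an eigenvalue on $\HH_{S}(b)$ that is at most
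\be
90N\Big(J(b)+\sum_{x\in S}C_{x}\Big)+17N^{2}|S| .
\ee
\end{lemma}

\begin{proof}
Split each block into two parallel plaquettes, called tiles. The $|S|/4$ tiles partition the sites of $S$. Since $S$ is connected, we can join the tiles into a tree using $|S|/4-1$ links. On each tree link put a weight with entries 0 and 1, whose $N$-ality cancels the total $N$-ality of the sources and boundary labels on one side of that link. Links inside $S$ that belong neither to a tile nor to the tree get the trivial label. Represent the sources and boundary labels by their highest weights.

Consider one tile, with sites $x_{1},\dots,x_{4}$ in cyclic order. Twenty weights are attached to it: four sources and sixteen links, which we orient inward. Their total $N$-ality is zero by construction. Let their widths be $\omega_{1},\dots,\omega_{20}$, with sum $\Omega$, and let $\mu^{(i)}$ be the sum of the weights attached at $x_{i}$. By Lemma 1(d), $\sum_{i}\mu^{(i)}=\lambda-\lambda'$ with $\omega(\lambda)=\omega(\lambda')\leq\Omega$. Define
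\[
\lambda^{(0)}=\lambda',\qquad\lambda^{(i)}=\lambda^{(i-1)}+\mu^{(i)}\quad(i=1,\dots,4),
\]
and label the link from $x_{i}$ to $x_{i+1}$ by $V(\lambda^{(i)})$. The labels close up around the tile, because $\lambda^{(4)}=\lambda$ is a permutation of $\lambda^{(0)}$ and so defines the same representation. This is the step with no Abelian counterpart. Since $\lambda^{(i-1)}+\mu^{(i)}-\lambda^{(i)}=0$, Lemma 1(c) gives a singlet at each $x_{i}$. The labeling thus defines a nonzero eigenvector of $J_{S}$.

Estimating from $\lambda^{(0)}$ and from $\lambda^{(4)}$ and taking the average gives $\omega(\lambda^{(i)})\leq3\Omega/2$. By Lemma 1(a) and Cauchy-Schwarz, the four Casimirs of the tile add up to at most
\[
4\cdot\frac{N}{8}\,h(3\Omega/2)\leq\frac{9N}{8}\,h(\Omega)\leq\frac{45N}{2}\sum_{s=1}^{20}h(\omega_{s}).
\]
A source or boundary label has $h(\omega)\leq4C$ and is attached to one tile, so it costs at most $90NC$. A tree link has $h(\omega)\leq N+1\leq3N/2$ and is attached to two tiles. Including its own Casimir, it costs at most $(135/2+3/16)N^{2}<68N^{2}$. There are fewer than $|S|/4$ tree links.
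\end{proof}

\paragraph{Proof of the theorems.}
Write $G(S)=\sum_{x\in S}(B+AC_{x})$.

\begin{lemma}
For a wall $S$ with complement $Y$, and with $f(\emptyset)=0$,
\be
\tfrac12\av{J_{S}}-A\av{J_{\partial S}}-|S|\ \leq\ \frac{F-f(Y)}{\kappa}\ \leq\ G(S)-|S| .
\label{sand}
\ee
\end{lemma}

\begin{proof}
By (\ref{spin}), $\HH=\bigoplus_{b}\HH_{S}(b)\otimes\HH_{Y}(b)$. Each site lies on 12 plaquettes, so
\be
H=\kappa J_{S}+\kappa J_{\partial S}+H_{Y}+W,\qquad0\leq W\leq\kappa\,\frac{96N}{g^{4}}\,|S| ,
\label{split}
\ee
where $W$ collects the plaquettes that touch $S$. The other three terms preserve $b$. For each $b$ with $\HH_{Y}(b)\neq0$, let $y(b)$ be the free energy of $H_{Y}$ on $\HH_{Y}(b)$. For such $b$ the $N$-alities in $Y$ balance. By total neutrality those in $S$ balance too, and Lemma 2 applies.

\emph{Upper bound.} Replace $W$ by its upper bound, which can only raise $F$. In the trace over each $\HH_{S}(b)$ keep only the eigenvector of Lemma 2. Since $90N+1\leq A$ and $17N^{2}+96N/g^{4}\leq B-1$, comparison with (\ref{fX}) gives the right side of (\ref{sand}).

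\emph{Lower bound.} Let $\rho$ be the Gibbs state and $\Ent$ the von Neumann entropy, so that $F=\av{H}-T\Ent\rho$. Let $p_{b}$ be the probability of $b$, and let $\rho_{S}^{b},\rho_{Y}^{b}$ be the reduced states given $b$. Removing the off-diagonal blocks of $\rho$ does not lower its entropy, and entropy is subadditive. Hence
\be
\Ent\rho\leq\sum_{b}p_{b}\big(-\ln p_{b}+\Ent\rho_{S}^{b}+\Ent\rho_{Y}^{b}\big).
\label{ent}
\ee
As $V_{x}$ is irreducible, $\dim\Inv_{x}(j)\leq\prod_{l\ni x}\dim j_{l}$. There are at most $3|S|$ links inside $S$, so Lemma 1(b) gives
\[
\Tr_{\HH_{S}(b)}e^{-5J_{S}}\leq\prod_{l\in\partial S}\dim b_{l}\ \Big(\sum_{V}(\dim V)^{2}e^{-5C(V)}\Big)^{3|S|}\leq e^{2J(b)+6|S|}.
\]
The Gibbs variational principle now yields
\[
\Ent\rho_{S}^{b}\leq5\Tr\rho_{S}^{b}J_{S}+2J(b)+6|S|,\qquad
\Tr\rho_{Y}^{b}H_{Y}-T\Ent\rho_{Y}^{b}\geq y(b).
\]
Combine these with (\ref{split}) and (\ref{ent}), use $T\leq\kappa/10$, and drop the non-negative terms $\av{W}$ and $(\kappa-2T)\av{J_{\partial S}}$. This gives
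\[
F\geq\sum_{b}p_{b}\big(y(b)+T\ln p_{b}\big)+\kappa\big(\tfrac12\av{J_{S}}-|S|\big).
\]
By the same principle, $\sum_{b}p_{b}\,(y(b)+\kappa AJ(b)+T\ln p_{b})\geq f(Y)$, and the left side of (\ref{sand}) follows. At $T=0$ the argument is the same with the entropy terms omitted.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The outer members of (\ref{sand}) give $\av{J_{S}}\leq2A\av{J_{\partial S}}+2G(S)$ for every wall. Apply this to the walls $S_{n}=\{x:d(x,S)\leq n\}$ and write $u_{n}=\av{J_{S_{n}}}$. Every link of $\partial S_{n}$ lies inside $S_{n+1}$, so $\av{J_{\partial S_{n}}}\leq u_{n+1}-u_{n}$. Therefore
\[
u_{n}\leq\theta\,u_{n+1}+2(1-\theta)\,G(S_{n}),\qquad\theta=\frac{2A}{2A+1}\leq e^{-1/\xi}.
\]
The sequence $u_{n}$ is bounded, since $S_{n}=\Gamma$ for large $n$. Iterating, we find
\[
\av{J_{S}+J_{\partial S}}\leq u_{1}\leq2(1-\theta)\sum_{n\geq1}\theta^{n-1}G(S_{n})
\leq\frac{2}{\theta}\sum_{x}(B+AC_{x})\,\theta^{d(x,S)}\leq(2+1/A)\,D(S).\qedhere
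\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
No link joins different $X_{i}$, so each link and plaquette inside $Y$ lies inside a single $X_{i}$, and $\partial Y$ is the disjoint union of the $\partial X_{i}$. Thus (\ref{fX}) factorizes and $f(Y)=\sum_{i}f(X_{i})$. Insert Theorem 1 in (\ref{sand}) and use $|S|\leq G(S)\leq D(S)$. This gives $-(2A+2)D(S)\leq(F-f(Y))/\kappa\leq D(S)$, and $2A+2\leq\xi$.
\end{proof}

A site holding several fermions carries a reducible representation of definite $N$-ality. The Hamiltonian does not mix its irreducible components, so we may apply the theorems to each choice of components and sum the partition functions. Both theorems then hold with $C_{x}$ the largest Casimir at $x$. The only change is that $\sum_{i}f(X_{i})$ acquires the term $-T\sum_{x\in S}\ln n_{x}$, where $n_{x}$ counts the components at $x$. This term cancels or vanishes in every application below.

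\paragraph{The force between large charges.}
Let $V$ be irreducible with $N$-ality $k\in\{0,\dots,N-1\}$. Let $F_{V}(x,y)$ be the free energy with $V$ at $x$, its dual at $y$ and no other source, where $x$ and $y$ have even coordinates. Let $F_{k}(x,y)$ be the same quantity for the antisymmetric representation $\Lambda^{k}$.

\begin{corollary}
Put $n=\lceil\xi\ln(C(V)+N^{2})\rceil$. There is a constant $m_{V}$, independent of $x$, $y$ and the volume, such that whenever the blocks of $x$ and $y$ are at least $2n$ blocks apart along some axis,
\be
|F_{V}(x,y)-F_{k}(x,y)-m_{V}|\leq10^{4}\,\kappa B\,\xi^{2}n^{2}.
\label{pair}
\ee
\end{corollary}

\begin{proof}
If $S$ is a rectangular box with sides of $\ell_{1},\ell_{2},\ell_{3}$ sites, summing three geometric series gives
\be
\sum_{x}e^{-d(x,S)/\xi}\leq(\ell_{1}+4\xi)(\ell_{2}+4\xi)(\ell_{3}+4\xi).
\label{box}
\ee
For a union of boxes the bounds add. Let $X$ be the cube of $(2n-1)^{3}$ blocks centered on the block of $x$, and let $S$ be the layer of blocks around it, a union of six plates. Both sources are at least $n$ steps from $S$. Since $C(\Lambda^{k})\leq N^{2}$ and $n\geq\xi$, either choice of source at each end gives
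\[
D(S)\leq6B(4n+2+4\xi)^{2}(2+4\xi)+2A\leq2500\,B\xi n^{2}.
\]
Apply Theorem 2 before and after replacing $V$ by $\Lambda^{k}$ at $x$. The exterior term is unchanged, and the change in $f(X)$ does not depend on $x$, $y$ or the volume. Do the same at $y$. The two changes in $f$ define $m_{V}$, and the four error terms add up to (\ref{pair}).
\end{proof}

So at every coupling the asymptotic string tension depends only on $N$-ality. Moreover, beyond a distance of order $\ln C(V)$ all remaining dependence of the potential on $V$ is at most of order $\ln^{2}C(V)$. One gluon exchange or Casimir scaling would instead give a potential proportional to $C(V)$. This is where the addition of pair forces in \cite{Dh} fails.

\paragraph{Rotation velocities.}
We now restore units and take $N=2$, $a=10^{-6}$ m and any $g^{2}$ between $0.1$ and $10$. This spacing is more than 26 orders of magnitude below $R$. Then $\xi=400$ and $\kappa B=36g^{2}+96/g^{2}<10^{3}$. The condition on $T$ admits any gluon temperature up to 11 K, which covers the background at or below the microwave temperature suggested in \cite{Dh}.

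We route the walls through dilute gas, by which we mean that the terms $AC_{x}$ in (\ref{D}) add up to less than the terms $B$. This is a weak condition. Interstellar gas has about $10^{-12}$ atoms per site, and a body more than a meter from the wall is suppressed by a factor below $10^{-500}$. For a wall made of macroscopic plates and straight tubes, each one block thick, (\ref{box}) bounds the error in Theorem 2 by $\tau\cdot(\text{area of plates})+\sigma\cdot(\text{length of tubes})$, where
\be
\tau=1.3\times10^{9}\,\frac{\hbar c}{a^{3}}<42\ \mathrm{J\,m^{-2}},\qquad
\sigma=2.1\times10^{12}\,\frac{\hbar c}{a^{2}}<0.07\ \mathrm{N}.
\label{tau}
\ee
The two coefficients are $2\xi\kappa B(4\xi+2)$ and $2\xi\kappa B(4\xi+2)^{2}$, rounded up.

Let $F(r)$ be the free energy with a test star of mass $m$ at radius $r$, the rest of the galaxy being fixed and arbitrary. Take two equal cubes of side $\ell$ at radii $r_{1}<r_{2}$ along a lattice axis, one containing the star and the other empty. Let $S$ consist of the shells around them and a tube joining the shells. Moving the star from one cube to the other only exchanges two terms of $\sum_{i}f(X_{i})$. By Theorem 2,
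\be
|F(r_{2})-F(r_{1})|\leq24\,\tau\ell^{2}+2\sigma(r_{2}-r_{1}).
\ee
As in \cite{Dh}, the force on the star is taken to be the gradient of the static potential. A circular orbit then obeys $m(v^{2}-v_{G}^{2})/r=dF/dr$, where $v_{G}$ is the velocity due to gravity alone. Integrating,
\be
\left|\int_{r_{1}}^{r_{2}}\big(v^{2}-v_{G}^{2}\big)\frac{dr}{r}\right|\leq\frac{24\,\tau\ell^{2}+2\sigma(r_{2}-r_{1})}{m}.
\label{rot}
\ee
This replaces the rotation law of \cite{Dh}. Its right side contains no fitted parameter, and neither the color of the star nor the color or mass of the galaxy.

For the Sun take $\ell=2\times10^{9}$ m, with $r_{1}=10$ kpc and $r_{2}=20$ kpc. The numerator is below $4.1\times10^{21}$ J, so the average of $v^{2}-v_{G}^{2}$ over $\ln r$ obeys
\be
\big|\,\overline{v^{2}-v_{G}^{2}}\,\big|<3\times10^{-9}\ \mathrm{m^{2}\,s^{-2}}.
\ee
The excess observed in large galaxies is of order $(100\ \mathrm{km/s})^{2}=10^{10}\ \mathrm{m^{2}\,s^{-2}}$, which would require $F(r_{2})-F(r_{1})\sim10^{40}$ J.

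The bound weakens as $a^{-3}$ on finer lattices, but at the atomic spacing $a=10^{-10}$ m it is still six orders of magnitude below the observed excess. For point sources one can go much further. With $C(V)=10^{115}$, corresponding to all the fermions of the Sun aligned in color, and $g$ from (\ref{run}), the right side of (\ref{pair}) is below $10^{32}$ J even when $a$ is the Planck length.

\paragraph{The mass of a galaxy.}
Put a galaxy in an otherwise empty box of side 1 Mpc, with $T=0$ and $a=10^{-6}$ m. Cut the box by a connected wall into cells $X_{i}$ of side 1 pc. The wall area per unit volume is $3\ \mathrm{pc}^{-1}$, and we allow $4\ \mathrm{pc}^{-1}$ for detours around dense bodies. Apply Theorem 2 with and without the sources, marking the latter case by a subscript 0. Then
\be
\Big|F-F_{0}-\sum_{i}\big[f(X_{i})-f_{0}(X_{i})\big]\Big|\leq2\tau\cdot4\ \mathrm{pc}^{-1}\cdot1\ \mathrm{Mpc}^{3}<2\times10^{6}\,M_{\odot}c^{2}.
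\ee
Each bracket vanishes for an empty cell. Otherwise it is fixed by the matter in that one cell, whether or not the cell belongs to a galaxy. Whatever energy is due to confinement of the galaxy as a whole is therefore contained in the remainder. A typical halo has about $10^{12}M_{\odot}$, so the analogy with the proton mass fails as well.

\section{Conclusions.}

In this work we have proved that $SU(N)$ lattice gauge theory screens arbitrarily large static color charges at every coupling, and that its free energy is additive up to a surface term. At long range a body acts only through its $N$-ality, up to a bounded energy. For a universal $SU(N)_{w}$ color this gives the bound (\ref{rot}) on rotation velocities and a bound on the energy of galactic confinement. Both are far below what is needed to replace DM, so the galactic claims of \cite{Dh} do not hold in this theory.

Two limits on these statements should be kept in mind. The theorems are exact at any lattice spacing, but their error terms diverge as $a\to0$. We have not proved a continuum bound, and the galactic numbers assume that a microscopic lattice describes the field correctly at astronomical distances. The theorems also concern a field in equilibrium with static matter, as does the potential used in \cite{Dh}. They say nothing about a highly excited gluon field acting as a DM substance in its own right, about modified actions such as that of \cite{BS}, or about the cosmological suggestions of \cite{Dh}.

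\end{document}
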